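\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\bbr}{\mathbb{R}}

\begin{document}

\title[Strong existence for positive definite jump diffusions]{A short proof of strong existence for positive definite jump diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mayerhofer, Pfaffel and Stelzer on unique global strong solutions of stochastic differential equations with jumps in the cone of positive definite matrices. The process $\tr X-\ln\det X$ is discounted along the path of the driving jump process. One application of It\^o's formula and one expectation then exclude both explosion and boundary attainment.

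The proof needs neither McKean's argument nor a separate non-explosion theorem. It also shows that the linear growth assumption on the diffusion coefficient is superfluous.
\end{abstract}
\maketitle

\section{Introduction}
A theorem of Mayerhofer, Pfaffel and Stelzer \cite[Theorem 3.4]{MPS} states that, for a $d\times d$ Brownian matrix $B$ and an increasing matrix-valued pure jump process $J$, the stochastic differential equation (SDE)
\begin{align}\label{eq:sde}
dX_t={}&F(t,X_{t-})\,dB_t\,G(t,X_{t-})+G(t,X_{t-})^\top dB_t^\top F(t,X_{t-})^\top\\
&+H(t,X_{t-})\,dt+K(X_{t-})\,dJ_t,\qquad X_0=x\succ0,\nonumber
\end{align}
has a unique global strong solution in the positive definite matrices. The coefficients have to be locally Lipschitz and of linear growth, $K$ has to preserve positivity, and the drift has to dominate the noise in the sense of a trace inequality. The theorem extends the strong existence results of Bru \cite{Bru} for Wishart processes. It applies to many of the affine covariance models of \cite{CFMT} and to matrix versions of GARCH diffusions.

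The proof in \cite{MPS} treats the two ways of leaving the state space separately. Explosion is excluded by an appeal to the general theory of SDEs with coefficients of linear growth. The boundary is excluded by computing the dynamics of $\det X$, then of $\ln\det X$, and applying \emph{McKean's argument} \cite{McKean}: a continuous local martingale on a stochastic interval cannot tend to $-\infty$ at the end of that interval. This rests on a time change to Brownian motion. The same argument has since been used on symmetric cones \cite{CKMT}, on correlation matrices \cite{AA} and, recently, on the simplex \cite{GM}.

In this paper we treat both at once, using the function
\begin{equation}\label{eq:V}
V(y)=\tr y-\ln\det y .
\end{equation}
The drift of $V(X)$ is at most $k(t)V(X)$ for a locally integrable function $k$, and a jump multiplies $V(X)$ by at most $e^{\kappa\tr\Delta J}$ for a constant $\kappa$. After discounting by exactly these amounts, the expectation of $V(X)$ cannot exceed $V(x)$. Since $V$ tends to infinity both at the boundary and at infinity, the theorem follows.

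The ingredients of this argument are not new. The method is Khasminskii's test for non-explosion \cite[Theorem 3.5]{Kh}. O'Connell \cite[Appendix, Example 1]{OC} uses the function \eqref{eq:V}, together with the bound $\tr y\le 2V(y)$, in this test for Brownian motion on the positive definite matrices; his is the argument closest to ours. Related Lyapunov functions on the cone appear in \cite{BDM,RX}. Exponential weights are also a familiar device for equations driven by semimartingales, see for instance \cite{GK}. The papers \cite{BDM,OC,RX} concern continuous Markov processes, whereas $J$ in \eqref{eq:sde} need not be Markovian, may depend on $B$, and need have no moments. Our contribution is the observation that a pathwise discount absorbs all jumps, so that the elementary test yields the theorem of \cite{MPS} in full.

Section \ref{sec:notation} fixes the notation and quotes the one existence theorem that we use. Section \ref{sec:results} states the result, first for Wishart diffusions with jumps, then in general, and finally under weaker growth conditions. The proof is given in Section \ref{sec:proofs}, where it is also compared with the original one. Section \ref{sec:conclusion} contains closing remarks.

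\section{Notation and general set-up}\label{sec:notation}
All processes live on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in\bbr_+},\mathbb P)$ with the usual conditions, and $B=(B_{ij})$ is a standard $d\times d$ Brownian motion for this filtration. Our notation follows \cite{MPS}.
\begin{itemize}
\item $M_d$, $S_d$, $S_d^+$ and $S_d^{++}$ are the real, symmetric, positive semidefinite and positive definite $d\times d$ matrices. We write $I_d$ for the identity and $y\preceq z$ for $z-y\in S_d^+$. The Frobenius norm satisfies $\|z\|\le\tr z$ on $S_d^+$.
\item $L(S_d^+,S_d^+)$ is the set of linear maps on $S_d$ which leave $S_d^+$ invariant.
\item A function $\varphi$ on $S_d^{++}$ is \emph{locally Lipschitz} if it is Lipschitz on every compact subset of $S_d^{++}$, and of \emph{linear growth} if $\|\varphi(y)\|\le C(1+\|y\|)$. For a function on $\bbr_+\times S_d^{++}$ these terms mean that it is Borel and has the property in $y$, with constants that are uniform on bounded time intervals.
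\item A c\`adl\`ag process $J$ in $S_d$ is \emph{$S_d^+$-increasing} if $J_s\preceq J_t$ for $s\le t$. Its variation on $[0,t]$ is then at most $\tr(J_t-J_0)<\infty$. It is of \emph{pure jump type} if $J_t-J_0=\sum_{0<s\le t}\Delta J_s$.
\item We put $X_{0-}=X_0$. A statement holds on $[0,\tau]$ if it holds for all finite $t\le\tau$.
\end{itemize}
Apart from It\^o's formula and the fact that Brownian integrals of bounded integrands have mean zero, we use only the basic theorem on globally Lipschitz equations. See \cite[Chapter XIV]{Jacod} or \cite[Chapter 3]{MP}, or \cite[Chapter V, Theorem 7]{Protter} for coefficients that are continuous in time.

\begin{proposition}\label{prop:lip}
Let $Z$ be a semimartingale in $\bbr^m$ and $\xi\in\bbr^p$. Let $\Phi:\bbr_+\times\bbr^p\to\bbr^{p\times m}$ be Borel, with $\Phi(t,\cdot)$ bounded and Lipschitz uniformly on bounded time intervals. Then $X_t=\xi+\int_0^t\Phi(s,X_{s-})\,dZ_s$ has an adapted c\`adl\`ag solution on $\bbr_+$, which is unique up to indistinguishability.
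\end{proposition}

\section{Statement of the main results}\label{sec:results}
\subsection{The Wishart case}~\\
We begin with the case that is used most often, which is \cite[Corollary 3.2]{MPS}.

\begin{corollary}\label{cor:wishart}
Let $Q,\beta\in M_d$ and $b\succeq(d+1)Q^\top Q$. Let $\Gamma:S_d^{++}\to S_d^+$ be locally Lipschitz and of linear growth, and let $J$ and $K$ be as in Theorem \ref{th:main} below. Then
\begin{align*}
dX_t={}&\sqrt{X_{t-}}\,dB_t\,Q+Q^\top dB_t^\top\sqrt{X_{t-}}\\
&+\bigl(X_{t-}\beta+\beta^\top X_{t-}+\Gamma(X_{t-})+b\bigr)dt+K(X_{t-})\,dJ_t
\end{align*}
has a unique global strong solution in $S_d^{++}$ for every initial value $x\in S_d^{++}$.
\end{corollary}
\begin{proof}
The square root is smooth on $S_d^{++}$, and the function $R$ in \eqref{eq:drift} equals
\[
2\tr\beta+\tr\bigl((\Gamma(y)+b-(d+1)Q^\top Q)y^{-1}\bigr)\ge2\tr\beta .
\]
Hence, as in \cite{MPS}, Theorem \ref{th:main} applies with $c=2\tr\beta$.
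\end{proof}

\subsection{The general existence theorem}~\\
The following is \cite[Theorem 3.4]{MPS}.

\begin{theorem}\label{th:main}
Assume that
\begin{itemize}
\item $F,G:\bbr_+\times S_d^{++}\to M_d$, $H:\bbr_+\times S_d^{++}\to S_d$ and $K:S_d^{++}\to L(S_d^+,S_d^+)$,
\item the Kronecker product $G^\top\otimes F$ and the functions $H$ and $K$ are locally Lipschitz and of linear growth,
\item $J$ is an adapted, c\`adl\`ag, $S_d^+$-increasing process of pure jump type.
\end{itemize}
Put $f=FF^\top$ and $g=G^\top G$. Assume further that, for a locally integrable $c:\bbr_+\to\bbr$ and all $(t,y)\in\bbr_+\times S_d^{++}$,
\begin{equation}\label{eq:drift}
R(t,y):=\tr(Hy^{-1})-\tr(fy^{-1})\tr(gy^{-1})-\tr(fy^{-1}gy^{-1})\ge c(t),
\end{equation}
where $H$, $f$ and $g$ are evaluated at $(t,y)$.

Then for every $x\in S_d^{++}$ there is exactly one adapted c\`adl\`ag global strong solution $X$ of \eqref{eq:sde} in $S_d^{++}$. In particular, almost surely,
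\[
T_x:=\inf\{t\ge0:\ X_{t-}\in\partial S_d^+\text{ or }X_t\notin S_d^{++}\}=\infty .
\]
\end{theorem}

\subsection{Weaker growth conditions}~\\
Our proof gives the following extension without further work.

\begin{corollary}\label{cor:growth}
Theorem \ref{th:main} remains true if $G^\top\otimes F$ and $H$, instead of having linear growth, are bounded on compact subsets of $\bbr_+\times S_d^{++}$, and
\[
\tr H(t,y)\le \ell(t)(1+\tr y)
\]
for a locally integrable function $\ell\ge0$.
\end{corollary}

For example, take $F=G=(\tr y^{-1})^{1/4}\sqrt y$ and $H=d(d+1)I_d$. Then $R=0$, so the corollary applies. For $d\ge2$ Theorem \ref{th:main} does not, because $\|G^\top\otimes F\|=(\tr y^{-1})^{1/2}\tr y$ is unbounded near every non-zero boundary point of the cone.

\section{Proofs}\label{sec:proofs}
Let $u_1,\dots,u_d$ be the columns of $F$ and $v_1,\dots,v_d$ those of $G^\top$, so that $f=\sum_iu_iu_i^\top$ and $g=\sum_jv_jv_j^\top$. With $\sigma_{ij}=u_iv_j^\top+v_ju_i^\top$, equation \eqref{eq:sde} reads
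\begin{equation}\label{eq:sde2}
dX_t=\sum_{i,j}\sigma_{ij}(t,X_{t-})\,dB_{ij,t}+H(t,X_{t-})\,dt+K(X_{t-})\,dJ_t,\qquad X_0=x.
\end{equation}
Every entry of $u_iv_j^\top$ is an entry of $G^\top\otimes F$. Hence all coefficients of \eqref{eq:sde2} are locally Lipschitz and bounded on compact sets.

\subsection{A Lyapunov function}~\\
The value $V(y)$ in \eqref{eq:V} is the sum of $\lambda-\ln\lambda$ over the eigenvalues $\lambda$ of $y\in S_d^{++}$. Since $\lambda-\ln\lambda\ge\max\{1,\lambda/2,-\ln\lambda\}$, we have
\begin{equation}\label{eq:bounds}
V(y)\ge1,\qquad \tr y\le 2V(y),\qquad y\succeq e^{-V(y)}I_d .
\end{equation}
We write $\mathcal LV=DV[H]+\frac12\sum_{i,j}D^2V[\sigma_{ij},\sigma_{ij}]$ for the drift term in It\^o's formula.

\begin{lemma}\label{lem:V}
There are a locally integrable function $k\ge0$ and a constant $\kappa\ge0$ such that for all $t\ge0$, $y\in S_d^{++}$ and $z\in S_d^+$,
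\begin{enumerate}
\item[(i)] $\mathcal LV(t,y)\le k(t)V(y)$,
\item[(ii)] $V(y+K(y)z)\le e^{\kappa\tr z}\,V(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:bounds} we have $1+\|y\|\le3V(y)$. So the linear growth of $H$ and $K$ gives a locally integrable $a\ge0$ and a constant $\kappa\ge0$ with
\begin{equation}\label{eq:growth}
\tr H(t,y)\le a(t)V(y),\qquad \tr(K(y)z)\le\kappa V(y)\tr z .
\end{equation}
For $h\in S_d$ let $\mu_1,\dots,\mu_d$ be the eigenvalues of $y^{-1/2}hy^{-1/2}$. Whenever $y+\varepsilon h\in S_d^{++}$,
\begin{equation}\label{eq:expand}
V(y+\varepsilon h)=V(y)+\varepsilon\tr h-\sum_m\ln(1+\varepsilon\mu_m).
\end{equation}

(i) Differentiating \eqref{eq:expand} at $\varepsilon=0$ gives $DV(y)[h]=\tr h-\tr(hy^{-1})$ and $D^2V(y)[h,h]=\tr(hy^{-1}hy^{-1})$. In particular,
\[
\tfrac12D^2V(y)[\sigma_{ij},\sigma_{ij}]=(u_i^\top y^{-1}u_i)(v_j^\top y^{-1}v_j)+(u_i^\top y^{-1}v_j)^2 .
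\]
The sum over $i$ and $j$ is $\tr(fy^{-1})\tr(gy^{-1})+\tr(fy^{-1}gy^{-1})$. Therefore
\[
\mathcal LV=\tr H-R\le aV-c\le(a+|c|)V,
\]
and we take $k=a+|c|$.

(ii) For $h=K(y)z\in S_d^+$ all $\mu_m$ are non-negative. Hence \eqref{eq:expand} and \eqref{eq:growth} give
\[
V(y+h)\le V(y)+\tr h\le(1+\kappa\tr z)V(y)\le e^{\kappa\tr z}\,V(y).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}~\\
\emph{Step 1: the usual localisation.} For integers $n>V(x)$ let $U_n=\{y\in S_d^{++}:V(y)<n\}$. This set is open, and by \eqref{eq:bounds} its closure $\overline U_n$ is a compact subset of $S_d^{++}$. Multiply the coefficients of \eqref{eq:sde2} by a smooth function which equals one on $\overline U_n$ and has compact support in $S_d^{++}$, and extend them by zero to $S_d$. By Proposition \ref{prop:lip} with $Z_t=(B_t,t,J_t)$, this truncated equation has a unique solution $X^n$. Let
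\[
\tau_n=\inf\{t\ge0:X^n_t\notin U_n\}.
\]
On $[0,\tau_n]$ we have $X^n_{t-}\in\overline U_n$, so $X^n$ solves \eqref{eq:sde2} there.

Let $X'$ be any adapted c\`adl\`ag process which solves \eqref{eq:sde2} on $[0,\tau']$, where $\tau'$ is its own exit time from $U_n$. Stopped at $\tau'$, both $X'$ and $X^n$ solve the truncated equation driven by $Z_{\cdot\wedge\tau'}$. Hence they agree on $[0,\tau']$, and $\tau'=\tau_n$. The choice $X'=X^{n+1}$ shows that $\tau_n\le\tau_{n+1}$ and that
\[
X:=X^n\quad\text{on }[0,\tau_n]
\]
is a consistent definition. Likewise, every solution of \eqref{eq:sde2} equals $X$ on each $[0,\tau_n]$. On this interval, its endpoint included, \eqref{eq:bounds} gives
\begin{equation}\label{eq:inside}
X_t=X_{t-}+K(X_{t-})\Delta J_t\succeq X_{t-}\succeq e^{-n}I_d .
\end{equation}
Thus all assertions of the theorem follow once $\tau:=\lim_n\tau_n$ is shown to be a.s.\ infinite.

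\smallskip
\noindent\emph{Step 2: discounting.} Define
\[
A_t=\int_0^tk(s)\,ds+\kappa\tr(J_t-J_0),\qquad Y_t=e^{-A_t}V(X_t).
\]
The process $A$ is adapted, increasing and finite, and $A_0=0$. Near the closed set $\{y\succeq e^{-n}I_d\}$, the function $V$ agrees with a smooth function on $S_d$. So by \eqref{eq:inside} the ordinary It\^o formula applies to $(A,X)$ stopped at $\tau_n$. As $J$ is of pure jump type, it reads
\[
Y_{t\wedge\tau_n}=V(x)+M^n_t+\int_0^{t\wedge\tau_n}e^{-A_{s-}}\bigl(\mathcal LV(s,X_{s-})-k(s)V(X_{s-})\bigr)ds+\sum_{0<s\le t\wedge\tau_n}\Delta Y_s,
\]
where
\[
M^n_t=\sum_{i,j}\int_0^{t\wedge\tau_n}e^{-A_{s-}}DV(X_{s-})[\sigma_{ij}(s,X_{s-})]\,dB_{ij,s}.
\]
The integrands of $M^n_t$ are bounded, because $A\ge0$ and $X_{s-}\in\overline U_n$. Hence $\mathbb E M^n_t=0$. The $ds$-integral is non-positive by Lemma \ref{lem:V}(i). So is every jump of $Y$, since by Lemma \ref{lem:V}(ii)
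\[
Y_s=e^{-A_{s-}}e^{-\kappa\tr\Delta J_s}\,V\bigl(X_{s-}+K(X_{s-})\Delta J_s\bigr)\le Y_{s-}.
\]
Consequently $0\le Y_{t\wedge\tau_n}\le V(x)+M^n_t$.

On $\{\tau\le t\}$ we have $\tau_n\le t$, hence $A_{\tau_n}\le A_t$ and, by right continuity, $V(X_{\tau_n})\ge n$. Taking expectations, we obtain
\[
n\,\mathbb E\bigl[e^{-A_t}\mathbf 1_{\{\tau\le t\}}\bigr]\le\mathbb E\,Y_{t\wedge\tau_n}\le V(x)\qquad\text{for all }n>V(x).
\]
Since $e^{-A_t}>0$, this forces $\mathbb P(\tau\le t)=0$ for every $t$. Thus $\tau=\infty$ a.s.\qed

\begin{proof}[Proof of Corollary \ref{cor:growth}]
The linear growth of $G^\top\otimes F$ and $H$ was used only for their boundedness on compact sets and for the first inequality in \eqref{eq:growth}. By \eqref{eq:bounds}, that inequality now holds with $a=3\ell$.
\end{proof}

\begin{remark}
The following parts of the proof in \cite[Section 4]{MPS} are no longer needed.
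\begin{enumerate}
\item[(i)] McKean's argument and the theorem on the limiting behaviour of continuous local martingales behind it (Lemma 4.2 and Proposition 4.3 there). They are replaced by $\mathbb EM^n_t=0$.
\item[(ii)] The non-explosion theorem for semimartingale-driven equations of linear growth, which is quoted there. Here non-explosion is part of Step 2.
\item[(iii)] Stochastic calculus on half-open stochastic intervals and the construction of an auxiliary Brownian motion (Definition 4.1 and Lemmas 4.6 and 4.7 there).
\item[(iv)] The four-index formulae for the Hessian of $\det$ and for the covariations of $X$ (Lemmas 4.4 and 4.5 there), and the SDE for $\det X$. They are replaced by the rank-two computation in Lemma \ref{lem:V}(i).
\end{enumerate}
Applying It\^o's formula directly to the logarithm, as in \cite{GM}, shortens (iv), but on the cone it leaves (i) and (ii) in place. Step 1 is not an additional cost: the local existence and uniqueness proved in it are also needed in \cite{MPS}, where they are quoted from the literature.
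\end{remark}

\section{Conclusion}\label{sec:conclusion}
We have derived the theorem of \cite{MPS} from two pointwise inequalities for $\tr y-\ln\det y$. Adding the trace makes $-\ln\det$ positive and its sublevel sets compact, which is why a single expectation suffices. Being linear, the trace contributes no second order term, which is why no growth condition on the diffusion coefficient is needed beyond what \eqref{eq:drift} implies. By Fatou's lemma, Step 2 also yields the estimate
\[
\mathbb E\bigl[e^{-A_t}(\tr X_t-\ln\det X_t)\bigr]\le\tr x-\ln\det x,\qquad t\ge0,
\]
without any integrability assumption on $J$.

Like McKean's argument, the method works by keeping the process in the region where the coefficients are locally Lipschitz. It therefore says nothing about the question, raised in \cite{MPS}, of strong existence when the boundary can be reached.

\begin{thebibliography}{99}
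\bibitem{AA} A.~Ahdida and A.~Alfonsi. A mean-reverting SDE on correlation matrices. \emph{Stochastic Process. Appl.}, 123:1472--1520, 2013. arXiv:1108.5264.

\bibitem{BDM} A.~N. Bishop and P.~Del Moral. On the stability of matrix-valued Riccati diffusions. \emph{Electron. J. Probab.}, 24, 2019. arXiv:1808.00235.

\bibitem{Bru} M.-F. Bru. Wishart processes. \emph{J. Theoret. Probab.}, 4:725--751, 1991.

\bibitem{CFMT} C.~Cuchiero, D.~Filipovi\'c, E.~Mayerhofer and J.~Teichmann. Affine processes on positive semidefinite matrices. \emph{Ann. Appl. Probab.}, 21:397--463, 2011.

\bibitem{CKMT} C.~Cuchiero, M.~Keller-Ressel, E.~Mayerhofer and J.~Teichmann. Affine processes on symmetric cones. \emph{J. Theoret. Probab.}, 29:359--422, 2016. arXiv:1112.1233.

\bibitem{GM} P.~Guasoni and E.~Mayerhofer. Stochastic differential equations on the simplex. Preprint, 2026. arXiv:2611.27309.

\bibitem{GK} I.~Gy\"ongy and N.~V. Krylov. On stochastic equations with respect to semimartingales I. \emph{Stochastics}, 4:1--21, 1980.

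\bibitem{Jacod} J.~Jacod. \emph{Calcul stochastique et probl\`emes de martingales}. Lecture Notes in Math. 714. Springer, 1979.

\bibitem{Kh} R.~Khasminskii. \emph{Stochastic Stability of Differential Equations}. Springer, 2nd edition, 2012.

\bibitem{MPS} E.~Mayerhofer, O.~Pfaffel and R.~Stelzer. On strong solutions for positive definite jump diffusions. \emph{Stochastic Process. Appl.}, 121:2072--2086, 2011. arXiv:0910.1784.

\bibitem{McKean} H.~P. McKean. \emph{Stochastic Integrals}. Academic Press, 1969.

\bibitem{MP} M.~M\'etivier and J.~Pellaumail. \emph{Stochastic Integration}. Academic Press, 1980.

\bibitem{OC} N.~O'Connell. Interacting diffusions on positive definite matrices. \emph{Probab. Theory Related Fields}, 180:679--726, 2021. arXiv:1910.03389.

\bibitem{Protter} P.~Protter. \emph{Stochastic Integration and Differential Equations}. Springer, 2nd edition, 2004.

\bibitem{RX} S.~Robertson and H.~Xing. Large time behavior of solutions to semi-linear equations with quadratic growth in the gradient. \emph{SIAM J. Control Optim.}, 53:185--212, 2015. arXiv:1307.5343.
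\end{thebibliography}

\end{document}
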